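\documentclass[12pt,letterpaper]{article}
\usepackage{times,amssymb,amsmath}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\eop}{\quad Q.E.D.\par\vspace{0.2cm}}
\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Col}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\centerline{\Large\bf Single Generation of Type II$_1$ Factors}
\smallskip
\centerline{\Large\bf From an Exact Trace Formula}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract: } Shen proved that a type II$_1$ factor has
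generator invariant zero, and is singly generated, if it is generated by
a chain of subalgebras of invariant zero with diffuse consecutive
intersections. OpenAI recently reached the same conclusion for every
separable type II$_1$ factor. We give a short proof of both theorems
from textbook facts. The main step is a perturbation of a unitary by a
product of free conjugates of an $n$-th root, whose effect on a long word
can be computed exactly.

\vspace{0.2cm}\noindent{\bf Keywords:} generator problem, type II$_1$
factor, generator invariant, free independence

\vspace{0.2cm}\noindent{\bf 2020 Mathematics Subject Classification:}
Primary 46L10, Secondary 46L54

\section{Introduction}

A type II$_1$ factor is an infinite-dimensional von Neumann algebra $\M$
with trivial center and a faithful normal tracial state $\tau$. It is
called separable if $L^2(\M,\tau)$ is separable. This is the same as being
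countably generated, or having separable predual. It is singly generated
if one operator, or equivalently two self-adjoint operators, generate it.

The generator problem asks whether all von Neumann algebras with
separable predual are singly generated. Pearcy [8] settled the type I
case, Wogen [17] settled the properly infinite case, and Willig [16]
reduced the problem to type II$_1$ factors. Factors with Cartan
subalgebras were treated by Popa [10], factors with property $\Gamma$ by
Ge and Popa [4], and certain property T factors by Ge and Shen [5].
Shen [13] unified these results through an invariant $\G$, recalled in
Section 2 and studied further in [3] and [14, Chapter 16]. His main
theorem is the following.

\vspace{0.2cm}\noindent{\bf Shen's theorem} ([13, Theorem 5.1]).
{\em Let $\M$ be a type II$_1$ factor generated by von Neumann
subalgebras $\N_1,\N_2,\ldots$, where $\G(\N_k)=0$ and
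$\N_k\cap\N_{k+1}$ is diffuse for every $k$. Then $\G(\M)=0$ and $\M$ is
singly generated.}

\vspace{0.2cm}
Two proofs are known to us. Shen's combines a computation for hyperfinite
algebras, a cut-and-paste count, and an induction through nested systems
of matrix units. The second is OpenAI's solution of the generator problem
[6], which gives the conclusion for all separable type II$_1$ factors.
Its core is an estimate for a long product of exponentials, obtained by
expanding the product, majorizing the coefficients in a free group ring,
and applying Haagerup's inequality. Both proofs quote Popa's theorem on
irreducible hyperfinite subfactors [9]. The second also quotes Popa's
free independence theorem [11], [12].

The proof given here covers all separable type II$_1$ factors. It uses
none of these estimates or constructions, and quotes neither of Popa's
theorems. The steps are as follows.
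\begin{enumerate}
\item A maximal abelian subalgebra and one more operator generate an
irreducible subfactor $\PP$ of $\M$ (Lemma 3.1).
\item The ultrapower $\PP^\omega$ contains Haar unitaries free from given
data. This follows by minimizing one function on the unitary group of
$\PP$ (Proposition 3.1).
\item For unitaries $u,z\in\M$, there are a unitary $gu\in\M^\omega$ close
to $u$ and a word $W$ in $gu$ and $\PP^\omega$ such that
$$
\tau(bW)=\Big(\frac{\sin(\pi/n)}{\pi/n}\Big)^{n(n-1)}\tau(bz),
\qquad b\in\M
$$
(Proposition 4.1). As $n\to\infty$ the perturbation tends to zero, while
the coefficient tends to $e^{-\pi^2/6}>0$.
\item By Baire's theorem, $\PP$ and one unitary generate $\M$. Applying
this to a corner gives $\G(\M)=0$ and single generation (Section 5).
\end{enumerate}
A reader willing to quote Popa's two theorems, as [6] does, may skip
Section 3.

The overall plan is that of [6]. We take from there the word $W$, the use
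of its prefixes to spread out a perturbation, the Baire category argument,
and the statements of Theorems 5.1 and 5.2 (the latter up to the explicit
bound). Our change is to perturb by a {\em product} of conjugates of an
$n$-th root, where [6] uses the exponential of a sum. Each unwanted factor
of $W$ then comes from its own member of a free family, and can be
replaced by its trace. A bounded logarithm is also used, in another way,
in [7]. Proposition 3.1 is a special case of Popa's theorem [11], and only
the proof is ours. It replaces his incremental patching by a
second-derivative computation of the kind familiar from unitary Brownian
motion [1]. The final matrix argument is classical [2], [17].

\vspace{0.2cm}
We write $S''$ for the von Neumann algebra generated by a set $S$,
$\U(\M)$ for the unitary group, $\|x\|_2=\tau(x^*x)^{1/2}$, and $E_\N$ for
the trace-preserving conditional expectation onto $\N$. Subalgebras are
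unital. A subfactor $\PP\subset\M$ is irreducible if
$\PP'\cap\M=\mathbb C1$. For a fixed free ultrafilter $\omega$ on
$\mathbb N$, the tracial ultrapower $\M^\omega$ contains $\M$ and
$\PP^\omega$. Its unitaries are represented by sequences of unitaries. For
this background see [14].

\section{Definitions}

\begin{Def}
Let $\N$ be a diffuse von Neumann algebra with a faithful normal tracial
state. For projections $p_1,\ldots,p_k\in\N$ of trace $1/k$ with sum $1$,
put
$$
\mathcal I(x_1,\ldots,x_n;\{p_j\})
=k^{-2}\,\big|\{(m,j,l): p_jx_mp_l\neq0\}\big| .
$$
Let $\G(\N;k)$ be the infimum of this number over all such projections and
all finite generating families $x_1,\ldots,x_n$ of $\N$. It is $\infty$ if
$\N$ is not finitely generated. Shen's invariant is
$\G(\N)=\liminf_{k\to\infty}\G(\N;k)$.
\end{Def}

An element is {\em centered} if its trace is zero. A unitary is
{\em Haar} if all its nonzero powers are centered. A family of subalgebras
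is {\em free} if a product of centered elements of them is centered
whenever neighboring factors come from different members of the family.
Freeness passes to the generated von Neumann algebras, and it is
associative, so that members of a free family may be grouped or split into
free parts [15, Section 2.5].

\begin{Def}
A reduced word of length $|f|=m\geq1$ over an algebra $\Q$ is an expression
$$
f(v)=x_0v^{\epsilon_1}x_1\cdots v^{\epsilon_m}x_m,
\qquad x_j\in\Q,\quad\epsilon_j=\pm1,
$$
in a unitary variable $v$, such that $\tau(x_j)=0$ whenever $0<j<m$ and
$\epsilon_j\neq\epsilon_{j+1}$.
\end{Def}

We need three standard consequences of these definitions.

\begin{lemma}
Let $\Q$ be a von Neumann subalgebra of a tracial von Neumann algebra.
\begin{enumerate}
\item[(a)] A unitary $v$ is Haar and free from $\Q$ if and only if
$\tau(f(v))=0$ for all reduced words $f$ over $\Q$. If so, $qv$ is also
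Haar and free from $\Q$, for every $q\in\U(\Q)$.
\item[(b)] Suppose that $w_1,\ldots,w_n$ are Haar and that
$\Q,w_1,\ldots,w_n$ are free. Then the $w_j$ freely generate a group
$\Gamma$, and the algebras $\gamma\Q\gamma^*$, $\gamma\in\Gamma$, are free.
\item[(c)] In a product of elements of the members of a free family,
suppose that $x$ is the only factor taken from its member. Then replacing
$x$ by $\tau(x)$ does not change the trace of the product.
\end{enumerate}
\end{lemma}

\pf (a) An alternating product of nonzero powers of $v$ and centered
elements of $\Q$ is a reduced word, provided $v$ occurs in it. Conversely,
splitting the coefficients into scalar and centered parts writes a reduced
word as a linear combination of such products. Finally, a reduced word in
$qv$ is a reduced word in $v$.

(b) Nontrivial group words in the $w_j$ are centered. If the $x_j\in\Q$
are centered and $\gamma_j\neq\gamma_{j+1}$, then
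$\gamma_1x_1(\gamma_1^*\gamma_2)x_2\cdots x_m\gamma_m^*$ is an alternating
product of centered elements of $\Q$ and $\Gamma''$. So it is centered.

(c) The algebra generated by the other members is free from $x$. For $c,d$
in it, $\tau(cxd)=\tau(x)\tau(cd)$.\eop

\section{Irreducible Subfactors and Free Unitaries}

From here through Theorem 5.2, $\M$ is a separable type II$_1$ factor.

\begin{lemma}
$\M$ has an irreducible type II$_1$ subfactor generated by three
self-adjoint elements.
\end{lemma}

\pf Take a maximal abelian subalgebra $\A$. It is separable and diffuse,
so we may identify $(\A,\tau)$ with $(L^\infty[0,1],dt)$, which has one
self-adjoint generator. For each dyadic interval $I$, let $p_I,q_I\in\A$
be the indicator functions of its left and right halves. Choose
$x_I\in\M$ with $x_I^*x_I=p_I$ and $x_Ix_I^*=q_I$, and put
$x=\sum_Ic_Ix_I$, where the $c_I>0$ are summable. For $J\neq I$ we have
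$q_Iq_J=0$ or $p_Jp_I=0$, so $q_Ixp_I=c_Ix_I$. Thus $\PP=\{\A,x\}''$
contains every $x_I$.

If $a\in\PP'\cap\M$, then $a\in\A$ and $\tau(ap_I)=\tau(aq_I)$ for all
$I$. Hence $a$ has the same mean on all dyadic intervals, and is
constant.\eop

In the rest of this section and in the next, $\PP$ is any irreducible type
II$_1$ subfactor of $\M$. Random variables take finitely many values, and
$\E$ denotes their mean.

\begin{lemma}
For a finite set $X\subset\M$ and $\eta>0$, there is a random self-adjoint
element $s\in\PP$ such that $\|s\|\leq\sqrt2$ and
$$
|\tau(sx)|\leq\eta,\qquad\|\E(sxs)-\tau(x)1\|_2\leq\eta\qquad(x\in X).
$$
\end{lemma}

\pf In $L^2(\M)^X$, take the closed convex hull of the tuples
$(rxr^*)_{x\in X}$, $r\in\U(\PP)$. Its unique element of least norm has
entries in $\PP'\cap\M$, so it is $(\tau(x)1)_{x\in X}$. Hence there is a
random $r\in\U(\PP)$ with $\|\E(rxr^*)-\tau(x)1\|_2\leq\eta$ for $x\in X$.

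Let $r_1,r_2$ be independent copies of $r$, let $h\in\PP$ be a Haar
unitary, and put $q=r_1^*h^lr_2$. Both $\E(qxq^*)$ and $\E(q^*xq)$ are
within $\eta$ of $\tau(x)1$, as one sees by averaging the inner variable
first. Since $h^{\pm l}\to0$ weakly, we can fix $l$ so that
$|\tau(q^{\pm1}x)|\leq\eta/2$ for all values of $q$ and all $x\in X$. Put
$s=(\zeta q+\bar\zeta q^*)/\sqrt2$, where $\zeta$ is independent of $q$
and uniform on $\{1,i\}$. Then $|\tau(sx)|\leq\eta$, and
$\E(sxs)=\frac12\E(qxq^*+q^*xq)$ because $\E\zeta^2=0$.\eop

\begin{Prop}
For every separable von Neumann subalgebra $\Q\subset\M^\omega$, there is a
Haar unitary in $\PP^\omega$ that is free from $\Q$.
\end{Prop}

\pf We first show that, for a finite set $\F$ of reduced words over $\M$,
some $v\in\U(\PP)$ makes all the traces $\tau(f(v))$, $f\in\F$, as small as
we wish. We may assume that the coefficients are contractions. We may also
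assume that $\F$ contains all subwords of positive length of its members,
a missing end coefficient being read as $1$. Put
$$
\delta=\Big(2\sum_{f\in\F}|f|^2\Big)^{-1},\qquad
\Phi(v)=\sum_{f\in\F}\delta^{2|f|}\,|\tau(f(v))|^2,\qquad
\mu=\inf_{v\in\U(\PP)}\Phi(v).
$$
We must prove that $\mu=0$.

Fix $v\in\U(\PP)$ and let $v_t=e^{its}v$, with $s$ as in Lemma 3.2. For
$f\in\F$ of length $m$, write
$$
F(t)=\tau(f(v_t))
=\tau\big(a_0e^{i\epsilon_1ts}a_1\cdots e^{i\epsilon_mts}a_m\big).
$$
Here $a_j$ is $x_j$, preceded by $v$ if $\epsilon_j=1$ and followed by
$v^*$ if $\epsilon_{j+1}=-1$. For $1\leq j\leq l\leq m$ put
$$
b_{jl}=a_j\cdots a_{l-1}\quad(b_{jj}=1),\qquad
c_{jl}=a_l\cdots a_ma_0\cdots a_{j-1}.
$$
These contractions do not depend on $s$, and we take $X$ to consist of all
of them, for all $f\in\F$. Differentiating gives
$F'(0)=i\sum_j\epsilon_j\tau(sc_{jj})=O(\eta)$ and
\begin{align}
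\E F''(0)
&=-\sum_j\E\,\tau(s^2c_{jj})
 -2\sum_{j<l}\epsilon_j\epsilon_l\,\E\,\tau(sb_{jl}sc_{jl})\notag\\
&=-mF(0)-2\sum_{j<l}\epsilon_j\epsilon_l\,\tau(b_{jl})\tau(c_{jl})+O(\eta),
\end{align}
with constants depending only on $\F$.

Let $j<l$. If $\epsilon_j=\epsilon_l$, then $b_{jl}$ is a subword of $f$ of
length $l-j$. If $\epsilon_j\neq\epsilon_l$, then $b_{jl}$ is
$x_jv^{\epsilon_{j+1}}\cdots x_{l-1}$ or its conjugate by $v$. This is a
subword of length $l-j-1$, or the centered element $x_j$ when $l=j+1$. So
$\tau(b_{jl})$ is always zero or the trace of a member of $\F$ shorter than
$f$. Therefore
$$
\delta^m|\tau(b_{jl})|\leq\delta\,\Phi(v)^{1/2},\qquad\text{while}\qquad
\delta^m|F(0)|\leq\Phi(v)^{1/2}.
$$
Since $(|F|^2)''=2|F'|^2+2\,\mathrm{Re}(\bar FF'')$, summing over $\F$ and
using (1) gives
$$
\E\,\frac{d^2}{dt^2}\Big|_{t=0}\Phi(v_t)
\leq-2\Phi(v)+2\delta\sum_{f\in\F}|f|^2\,\Phi(v)+O(\eta)
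=-\Phi(v)+O(\eta).
$$
The first derivative of $\Phi(v_t)$ at $0$ is $O(\eta)$. The third
derivative is bounded in terms of $\F$ alone, because $\|s\|\leq\sqrt2$.
By Taylor's formula, for $0<t<1$,
$$
\mu\leq\E\,\Phi(v_t)\leq(1-t^2/2)\,\Phi(v)+Ct^3+O(\eta),\qquad C=C(\F).
$$
Let $\eta\to0$ and then take the infimum over $v$. We get $\mu\leq2Ct$ for
all $t\in(0,1)$, so $\mu=0$.

Now consider $\Q$. By Lemma 2.1(a), separability, and the
$\|\cdot\|_2$-continuity of products on bounded sets, it suffices to find
a unitary in $\PP^\omega$ at which countably many reduced words
$f_1,f_2,\ldots$ over $\Q$ have trace zero. Represent their coefficients by
bounded sequences, using centered sequences for centered coefficients. In
coordinate $\nu$, choose $v^{(\nu)}\in\U(\PP)$ at which the first $\nu$
words have traces of modulus less than $1/\nu$. Then $v=(v^{(\nu)})_\nu$ is
as required.\eop

\section{The Trace Formula}

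\begin{Prop}
Let $u,z\in\U(\M)$, $n\geq2$ and $\lambda=\frac n\pi\sin\frac\pi n$. There
are unitaries $g\in\M^\omega$ and $v_1,\ldots,v_{n+1}\in\PP^\omega$ such
that $\tau(g)=\lambda^n$ and the word
$$
W=v_1(gu)v_2(gu)\cdots v_n(gu)v_{n+1}
$$
satisfies $\tau(bW)=\lambda^{n(n-1)}\tau(bz)$ for all $b\in\M$.
\end{Prop}

\pf By Proposition 3.1, choose Haar unitaries
$v_1,\ldots,v_{n+1}\in\PP^\omega$, each free from the algebra generated by
$\M$ and its predecessors. Put $w_1=v_1$ and $w_{j+1}=w_juv_{j+1}$. By
Lemma 2.1(a), the $w_j$ are Haar and $\M,w_1,\ldots,w_{n+1}$ are free. Let
$\B=\{\M,w_{n+1}\}''$, and let $\Gamma$ be the free group generated by
$w_1,\ldots,w_n$. By Lemma 2.1(b), the algebras $\gamma\B\gamma^*$,
$\gamma\in\Gamma$, are free.

The unitary $zw_{n+1}^*\in\B$ is Haar, since its nonzero powers are reduced
words over $\M$ in $w_{n+1}$. Let $y\in\B$ be its principal $n$-th root, so
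that
$$
y^nw_{n+1}=z,\qquad
\tau(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i\theta/n}\,d\theta=\lambda .
$$
Define
$$
g=(w_1^*yw_1)(w_2^*yw_2)\cdots(w_n^*yw_n).
$$
The $n$ factors are free, so $\tau(g)=\lambda^n$. As
$uv_{j+1}=w_j^*w_{j+1}$, we have
$$
W=\Big(\prod_{j=1}^nw_jgw_j^*\Big)w_{n+1}
=\Big(\prod_{j=1}^n\prod_{k=1}^n(w_jw_k^*)\,y\,(w_jw_k^*)^*\Big)w_{n+1},
$$
with products taken in increasing order. The $n$ factors with $j=k$ are
equal to $y$, and lie in $\B$ along with $b$ and $w_{n+1}$. The $n(n-1)$
elements $w_jw_k^*$ with $j\neq k$ are distinct and nontrivial in $\Gamma$.
So each remaining factor of $bW$ is the only one taken from its algebra
$\gamma\B\gamma^*$. By Lemma 2.1(c) we may replace these factors, one at a
time, by $\lambda$. This leaves
$$
\tau(bW)=\lambda^{n(n-1)}\tau(by^nw_{n+1})=\lambda^{n(n-1)}\tau(bz).
$$
\eop

For $u\in\U(\M)$ and $b\in\M$, put $\N_u=\{\PP,u\}''$ and
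$\varphi_b(u)=\|E_{\N_u}(b)\|_2$.

\begin{Col}
Let $0\neq b\in\M$. The unitaries $u$ with
$\varphi_b(u)>\frac16\tau(|b|)$ are $\|\cdot\|_2$-dense in $\U(\M)$.
\end{Col}

\pf Fix $u\in\U(\M)$ and $\epsilon>0$, and write $b=z|b|$ with $z$ unitary.
Since $\lambda=1-\pi^2/(6n^2)+O(n^{-4})$, we have $\lambda^n\to1$ and
$\lambda^{n(n-1)}\to e^{-\pi^2/6}>\frac16$. For large $n$, Proposition 4.1
therefore gives
$$
\|gu-u\|_2^2=2-2\lambda^n<\epsilon^2,\qquad
\tau(b^*W)>\tfrac16\tau(|b|).
$$
Represent $g$ by unitaries of $\M$ and each $v_j$ by unitaries of $\PP$. A
suitable coordinate yields unitaries $\tilde u\in\M$ and
$\widetilde W\in\N_{\tilde u}$ with $\|\tilde u-u\|_2<\epsilon$ and
$|\tau(b^*\widetilde W)|>\frac16\tau(|b|)$. By the Cauchy--Schwarz
inequality, $|\tau(b^*\widetilde W)|\leq\varphi_b(\tilde u)$.\eop

\section{Main Results}

\begin{Th}
If $\PP$ is an irreducible type II$_1$ subfactor of a separable type
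II$_1$ factor $\M$, then $\M=\{\PP,u\}''$ for some unitary $u$.
\end{Th}

\pf The metric space $(\U(\M),\|\cdot\|_2)$ is complete. We have
$$
\varphi_b(u)^2=\|b\|_2^2-\inf_p\|b-p(u)\|_2^2,
$$
where $p$ runs over the $*$-polynomials with coefficients in $\PP$. Each
$p$ is continuous in $u$, so $\varphi_b$ is lower semicontinuous. Its
points of discontinuity thus lie in the boundaries of the open sets
$\{\varphi_b>r\}$, $r\in\mathbb Q$, and these boundaries are nowhere dense.
By Baire's theorem, there is a unitary $u$ at which $\varphi_b$ is
continuous for all $b$ in a countable $\|\cdot\|_2$-dense subset of $\M$.
Since $|\varphi_b-\varphi_c|\leq\|b-c\|_2$, every $\varphi_b$ is continuous
at $u$.

Corollary 4.1 now gives $\varphi_b(u)\geq\frac16\tau(|b|)$ for all
$b\in\M$. For $x\in\M$ and $b=x-E_{\N_u}(x)$, the left side is zero. Hence
$b=0$ and $x\in\N_u$.\eop

\begin{Th}
Every separable type II$_1$ factor $\M$ is singly generated and satisfies
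$\G(\M;k)\leq3/k$ for $k\geq4$. In particular $\G(\M)=0$.
\end{Th}

\pf Write $\M=\N\otimes M_k(\mathbb C)$, with matrix units $e_{jl}$. Apply
Lemma 3.1 and Theorem 5.1 to the separable type II$_1$ factor $\N$, and
replace the unitary by its argument. This shows that $\N$ is generated by
four self-adjoint contractions $a_1,\ldots,a_4$. Put $a_j=0$ for $j>4$, and
$$
x=\sum_{j=1}^k(a_j+3j)\otimes e_{jj},\qquad
y=\sum_{j=1}^{k-1}1\otimes(e_{j,j+1}+e_{j+1,j}).
$$
The diagonal entries of $x$ have disjoint spectra, so $\{x\}''$ contains
every $1\otimes e_{jj}$ and $a_j\otimes e_{jj}$. Compressing $y$ by these
projections gives every $1\otimes e_{j,j+1}$. Hence $\{x,y\}''$ contains all
the matrix units and all the $a_j\otimes1$. So $x+iy$ generates $\M$, and
$\mathcal I(x,y;\{1\otimes e_{jj}\})=(3k-2)/k^2$.\eop

\noindent{\bf Proof of Shen's theorem: } Since $\G(\N_k)<\infty$, each
$\N_k$ is finitely generated. So $\M$ is countably generated, hence
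separable, and Theorem 5.2 applies.\eop

\section{Further Consequences}

The same deduction gives the following.

\begin{Col}
Suppose that a type II$_1$ factor $\M$ is generated by countably many
elements together with countably many diffuse subalgebras on which $\G$ is
finite. Then $\G(\M)=0$ and $\M$ is singly generated.
\end{Col}

This contains Theorem 4.2, Proposition 5.1 and Theorems 5.2--5.4 of [13].
The applications in [13, Section 6], which include factors with property
$\Gamma$, factors with Cartan subalgebras and nonprime factors, concern
separable factors. They are special cases of Theorem 5.2.

\end{document}
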